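\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\def\R{{\mathbb R}}
\def\Rn{{{\mathbb R}^n}}
\def\Ltx{{L^2(\R_t\times\R^n_x)}}
\def\Lx{{L^2(\R^n_x)}}
\def\p#1{{\left({#1}\right)}}
\def\n#1{{\left\|{#1}\right\|}}
\def\jp#1{{\left\langle{#1}\right\rangle}}
\def\dv{\operatorname{div}}
\def\va{\varphi}

\title[Smoothing estimates via integration by parts]
{Smoothing estimates for dispersive equations via one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short, self-contained proof of the global smoothing
estimates of Ruzhansky and Sugimoto for dispersive equations with constant
coefficients. The space-time norm is written as a quadratic form with a
positive kernel, and Schur's test is verified by one integration by parts.
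The same computation covers elliptic and non-elliptic symbols, lower order
terms, and both weights $\jp{x}^{-s}$ and $|x|^{-s}$. It needs no
decomposition of the data and no previously known smoothing estimate.
For non-elliptic symbols it also extends the estimate with the
homogeneous weight to the optimal range of exponents.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Constantin and Saut \cite{CS},
Sj\"olin \cite{Sj} and Vega \cite{V} that solutions of Schr\"odinger type
equations, once integrated in time, are locally smoother than their data.
We are concerned with the global form of this effect for the solution
$u=e^{ita(D_x)}\va$ of
\[
\left\{
\begin{aligned}
\p{i\partial_t+a(D_x)}u(t,x)&=0\quad\text{in $\R_t\times\R^n_x$},\\
u(0,x)&=\va(x)\quad\text{in $\R^n_x$},
\end{aligned}
\right.
\]
where $a(\xi)$ is a real symbol of order $m>0$ with non-vanishing gradient.
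The main smoothing results of Ruzhansky and Sugimoto
\cite[Theorems 5.1, 5.2 and 5.4]{RS1} are the estimates
\[
\n{Be^{ita(D_x)}\va}_\Ltx\le C\n{\va}_\Lx
\]
for the following operators $B$:
\begin{align*}
&(1)\quad B=\jp{x}^{-s}|D_x|^{(m-1)/2},&&\text{$a$ homogeneous};\\
&(2)\quad B=|x|^{\alpha-m/2}|D_x|^{\alpha},&&\text{$a$ homogeneous};\\
&(3)\quad B=\jp{x}^{-s}\jp{D_x}^{(m-1)/2},&&\text{$a$ with lower order terms}.
\end{align*}
The precise statements are in Section \ref{SECTION:main}. Our purpose is to
derive all three from one elementary computation.

Let us recall the existing proofs. In \cite{RS1}, the data are
microlocalised, and each piece is carried to a model equation by a Fourier
integral operator, chosen according to the weight and to whether $a$
vanishes. These operators must then be shown to be bounded on weighted
spaces, which uses theorems of Kurtz--Wheeden and Stein--Weiss among others.
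Type (2) also takes as an input the Schr\"odinger case, due to Kato and
Yajima \cite{KY} and Sugimoto \cite{Su}. Chihara \cite{Ch1,Ch2} works
instead with restriction and resolvent estimates.

For the weight $\jp{x}^{-s}$, the simplest earlier method known to us is
that of Kenig, Ponce and Vega \cite[Theorem 4.1]{KPV}; versions of it appear
in \cite{Ch1}, in Morii \cite{Mo}, in \cite[Theorem 2.1]{RS1} and in
\cite{RS2}. One cuts the frequency space into finitely many pieces on which
$a$ is monotone in some $\xi_j$, takes $a$ as a new coordinate on each
piece, and applies Plancherel's theorem in all variables except $x_j$.
This is elementary too, but the decomposition has to be constructed for
each class of symbols. Moreover, it yields weights $w(x_j)$ with
$w\in L^2(\R)$, so it does not by itself give type (2).

The proof below has no decomposition and no coordinates adapted to $a$.
Its idea is as follows. Against the weight $e^{-\varepsilon|t|-|x|^2}$, the
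integral of $|u|^2$ is a quadratic form in $\widehat\va$ with kernel
\[
G(\eta-\xi)\,H'\p{a(\eta)-a(\xi)},\qquad
H(\tau)=2\arctan(\tau/\varepsilon),
\]
where $G$ is a Gaussian. This kernel is positive, so Schur's test applies.
The smoothing factor $|\nabla a|$ is exactly what turns $H'$ into the
derivative of a bounded function:
\[
|\nabla a|\,H'(a-\tau)=\nu\cdot\nabla\big[H(a-\tau)\big],
\qquad \nu=\frac{\nabla a}{|\nabla a|},\qquad |H|\le\pi .
\]
After one integration by parts, $\varepsilon$ has disappeared, and the
symbol enters only through $\dv\nu$, the mean curvature of its level sets.
The zeros of $a$ play no role. As a result, type (2) holds for non-elliptic
symbols in the whole range which \cite{RS1,RS2} give for elliptic ones.

The ingredients are classical. The damping factor $e^{-\varepsilon|t|}$ is
familiar from Kato's theory of smooth operators \cite{Ka}. Positivity of the
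Fourier transform of the weight was used by Simon \cite{Si} and by Bez,
Saito and Sugimoto \cite{BSS} to find best constants for radial symbols.
Our integration by parts is a regularised form of the usual proof of the
trace inequality by a transversal vector field (see Grisvard
\cite[Section 1.5.1]{Gr}), and the relation between smoothing and traces on
level sets is explained in \cite[Section 2.2]{RS2}. The contribution of
this note is to combine them into a direct proof of (1)--(3).

Section \ref{SECTION:basic} contains all of the analysis, and
Section \ref{SECTION:main} reads off the theorems from it.
Section \ref{SECTION:sharp}, which is not needed for their proofs, deals
with critical points and with the optimality of the exponents. Equations
with a forcing term are not considered.

We write $\jp{x}=(1+|x|^2)^{1/2}$ and
$\widehat\va(\xi)=\int e^{-ix\cdot\xi}\va(x)\,dx$, and $\sigma(D_x)$ is the
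Fourier multiplier with symbol $\sigma$. Positive constants $c$ and $C$ may
change from line to line. Results of \cite{RS1} are numbered as in the
arXiv version.

\section{Basic estimate}
\label{SECTION:basic}

In this section $n\ge1$, and $a\in C^2(\Rn\setminus0)$ is a real-valued
function such that, for some $A\ge0$ and all $\xi\ne0$,
\begin{equation}\tag{{\bf C}}
\nabla a(\xi)\ne0,\qquad |\dv\nu(\xi)|\le\frac{A}{|\xi|},
\qquad\text{where }\nu=\frac{\nabla a}{|\nabla a|}.
\end{equation}
For a continuous function $f$ with compact support in $\Rn\setminus0$, we set
\[
u_f(t,x)=\int_\Rn e^{i(x\cdot\xi+ta(\xi))}f(\xi)\,d\xi .
\]

\begin{thm}\label{Th:local}
Assume {\rm (C)}. Suppose $\gamma=0$ or $0<\gamma<n-1$.
Then, for all $R>0$,
\begin{equation}\label{EQ:local}
\int_\R\int_{|x|<R}|u_f|^2\,dx\,dt
\le CR\int_\Rn\min(1,R|\xi|)^\gamma\,
\frac{|f(\xi)|^2}{|\nabla a(\xi)|}\,d\xi,
\end{equation}
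where $C$ depends only on $n$, $\gamma$ and $A$.
\end{thm}

For $\gamma=0$ this is local smoothing in the form of \cite{KPV}, and it is
all that types (1) and (3) require. The gain at low frequencies for
$\gamma>0$ will give type (2). For elliptic homogeneous symbols, a related
gain appears in the low frequency trace estimate of \cite{Ch2}.

\begin{proof}
We may assume $R=1$. Indeed, replacing $a(\xi)$ by $a(\xi/R)$ and $f(\xi)$
by $R^{-n}f(\xi/R)$ preserves (C) with the same $A$, and changes $u_f(t,x)$
to $u_f(t,Rx)$. The estimate on the unit ball for the new pair is
\eqref{EQ:local} multiplied by $R^{-n}$.

For $\varepsilon>0$, put $G(\zeta)=\pi^{n/2}e^{-|\zeta|^2/4}$ and
$H(\tau)=2\arctan(\tau/\varepsilon)$. Then $G$ and $H'$ are the Fourier
transforms of $e^{-|x|^2}$ and $e^{-\varepsilon|t|}$. By Fubini's theorem,
\[
I_\varepsilon:=\iint e^{-\varepsilon|t|-|x|^2}|u_f|^2\,dx\,dt
=\iint K(\xi,\eta)f(\xi)\overline{f(\eta)}\,d\xi\,d\eta,
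\]
where $K(\xi,\eta)=G(\eta-\xi)H'(a(\eta)-a(\xi))$ is positive and symmetric.
Define
\[
V(\eta)=(1+|\eta|^{-\gamma})\,\nu(\eta),\qquad
p(\eta)=V(\eta)\cdot\nabla a(\eta)=(1+|\eta|^{-\gamma})|\nabla a(\eta)|.
\]
The inequality
$2|f(\xi)f(\eta)|\le\frac{p(\eta)}{p(\xi)}|f(\xi)|^2
+\frac{p(\xi)}{p(\eta)}|f(\eta)|^2$
and the symmetry of $K$ give Schur's bound
\begin{equation}\label{EQ:schur}
I_\varepsilon\le\int\frac{|f(\xi)|^2}{p(\xi)}
\p{\int K(\xi,\eta)p(\eta)\,d\eta}d\xi .
\end{equation}

To estimate the inner integral, fix $\xi$ and note that
\[
K(\xi,\eta)p(\eta)
=G(\eta-\xi)\,V(\eta)\cdot\nabla_\eta\big[H(a(\eta)-a(\xi))\big].
\]
Integrate by parts over $\delta<|\eta|<N$, where $\delta<1<N$, and use
$|H|\le\pi$. The boundary term on $|\eta|=N$ tends to $0$ as $N\to\infty$,
by the decay of $G$. The one on $|\eta|=\delta$ is at most
$C\delta^{n-1-\gamma}\le C$. Letting $N\to\infty$ and $\delta\to0$, we get
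\begin{equation}\label{EQ:parts}
\int K(\xi,\eta)p(\eta)\,d\eta\le C+
\pi\big(|\nabla G|*|V|+G*|\dv V|\big)(\xi).
\end{equation}
Here $\dv V$ is taken pointwise on $\Rn\setminus0$, and by (C),
\[
|V(\eta)|=1+|\eta|^{-\gamma},\qquad
|\dv V(\eta)|\le(A+\gamma)\,\frac{1+|\eta|^{-\gamma}}{|\eta|}.
\]
Thus $|V|$ and $|\dv V|$ are bounded outside the unit ball and integrable
inside it. For $n\ge2$ this is because $\gamma+1<n$, and for $n=1$ because
$V=\pm2$ is locally constant. Since $G$ and $\nabla G$ are both integrable
and bounded, the right hand side of \eqref{EQ:parts} is at most a constant
depending only on $n$, $\gamma$ and $A$. Now \eqref{EQ:schur} gives
\[
I_\varepsilon\le C\int\frac{|f(\xi)|^2}{p(\xi)}\,d\xi
\le C\int\min(1,|\xi|)^\gamma\frac{|f(\xi)|^2}{|\nabla a(\xi)|}\,d\xi .
\]
As $e^{-|x|^2}\ge e^{-1}$ for $|x|<1$, the theorem follows by monotone
convergence when $\varepsilon\searrow0$.
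\end{proof}

Weighted estimates follow by integrating in $R$.

\begin{cor}\label{Cor:weights}
Assume {\rm (C)}. Then, with $C$ depending only on $n$, $s$ and $A$,
\begin{align}
\n{\jp{x}^{-s}u_f}_\Ltx^2
&\le C\int\frac{|f(\xi)|^2}{|\nabla a(\xi)|}\,d\xi
&&(s>1/2),\label{EQ:w1}\\
\n{|x|^{-s}u_f}_\Ltx^2
&\le C\int|\xi|^{2s-1}\frac{|f(\xi)|^2}{|\nabla a(\xi)|}\,d\xi
&&(1/2<s<n/2).\label{EQ:w2}
\end{align}
\end{cor}

\begin{proof}
Multiply \eqref{EQ:local} by $2sR^{-2s-1}$ and integrate over $R>r$.
The left hand side becomes $\iint\max(r,|x|)^{-2s}|u_f|^2\,dx\,dt$.
With $r=1$ and $\gamma=0$ we obtain \eqref{EQ:w1}, since
$\max(1,|x|)\le\jp{x}$ and $\int_1^\infty R^{-2s}\,dR<\infty$.
With $r=0$ and $2s-1<\gamma<n-1$ we obtain \eqref{EQ:w2}, since
\[
\int_0^\infty R^{-2s}\min(1,R|\xi|)^\gamma\,dR
=\p{\frac1{\gamma+1-2s}+\frac1{2s-1}}|\xi|^{2s-1}.\qedhere
\]
\end{proof}

\section{Smoothing estimates for dispersive symbols}
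\label{SECTION:main}

Let $a$ be real-valued, and let $a_m\in C^\infty(\Rn\setminus0)$ be
positively homogeneous of order $m$, with $\nabla a_m(\xi)\ne0$ for
$\xi\ne0$. The two dispersiveness assumptions of \cite{RS1} are
\begin{equation}\tag{{\bf H}}
a=a_m,
\end{equation}
and, when lower order terms are present,
\begin{equation}\tag{{\bf L}}
\begin{aligned}
&a\in C^\infty(\Rn),\qquad\nabla a(\xi)\ne0\quad(\xi\in\Rn),\\
&|\partial^\beta(a-a_m)(\xi)|\le C_\beta|\xi|^{m-1-|\beta|}
\quad\text{for all $\beta$ and all $|\xi|\ge1$}.
\end{aligned}
\end{equation}
Throughout this section, $n\ge1$ and $\va\in L^2(\Rn)$.

\begin{thm}\label{Th:H1}
Under {\rm (H)}, for $m>0$ and $s>1/2$,
\[
\n{\jp{x}^{-s}|D_x|^{(m-1)/2}e^{ita(D_x)}\va}_\Ltx\le C\n{\va}_\Lx .
\]
\end{thm}

This is \cite[Theorem 5.1]{RS1}. The case $a=|\xi|^2$, $n\ge3$, is due to
Ben-Artzi and Klainerman \cite{BK}, and the case $m>1$ to Chihara \cite{Ch1}.

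\begin{thm}\label{Th:H2}
Under {\rm (H)}, for $m>0$ and $(m-n)/2<\alpha<(m-1)/2$,
\[
\n{|x|^{\alpha-m/2}|D_x|^{\alpha}e^{ita(D_x)}\va}_\Ltx\le C\n{\va}_\Lx .
\]
\end{thm}

This contains \cite[Theorem 5.2]{RS1}, which has the same range for
elliptic $a$ but otherwise requires $\alpha>(m-n+1)/2$. For example, for
$a=\xi_1\xi_2$ in the plane that range is empty, while
Theorem \ref{Th:H2} allows $0<\alpha<1/2$. We are not aware of an earlier
proof of the full range for general non-elliptic symbols.

\begin{thm}\label{Th:L}
Under {\rm (L)}, for $m>0$ and $s>1/2$,
\[
\n{\jp{x}^{-s}\jp{D_x}^{(m-1)/2}e^{ita(D_x)}\va}_\Ltx\le C\n{\va}_\Lx .
\]
\end{thm}

This is \cite[Theorem 5.4]{RS1}. For $m\ge1$ it implies the same estimate
with $|D_x|$ in place of $\jp{D_x}$, which is \cite[Corollary 5.5]{RS1}.

\begin{proof}[Proof of Theorems \ref{Th:H1}, \ref{Th:H2} and \ref{Th:L}]
Under (H), $\dv\nu$ is smooth on $\Rn\setminus0$ and homogeneous of order
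$-1$, so (C) holds. Homogeneity also gives $|\nabla a|\ge c|\xi|^{m-1}$.
Under (L), we have $|\nabla a|\ge c\jp{\xi}^{m-1}$ and
$|\nabla^2a|\le C\jp{\xi}^{m-2}$, by comparison with $a_m$ for large $\xi$
and by compactness for the remaining $\xi$. Then (C) follows from
\begin{equation}\label{EQ:div}
|\dv\nu|=\frac{|\Delta a-\nu\cdot(\nabla^2a)\nu|}{|\nabla a|}
\le C\,\frac{|\nabla^2a|}{|\nabla a|}.
\end{equation}

Let $\widehat\va\in C_0^\infty(\Rn\setminus0)$. Then
$\sigma(D_x)e^{ita(D_x)}\va=u_f$ with $f=(2\pi)^{-n}\sigma\widehat\va$.
For Theorems \ref{Th:H1} and \ref{Th:L}, use \eqref{EQ:w1} with
$\sigma=|\xi|^{(m-1)/2}$ and $\sigma=\jp{\xi}^{(m-1)/2}$, respectively.
For Theorem \ref{Th:H2}, use \eqref{EQ:w2} with $\sigma=|\xi|^\alpha$ and
$s=m/2-\alpha\in(1/2,n/2)$, so that $|\xi|^{2s-1}\sigma^2=|\xi|^{m-1}$.
In each case the right hand side is at most
$C\n{\widehat\va}_{L^2}^2=C(2\pi)^n\n{\va}_{L^2}^2$.

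Such $\va$ are dense in $L^2$. Each of the three symbols $\sigma$ is locally
square integrable and of polynomial growth, so
$\va\mapsto\sigma(D_x)e^{ita(D_x)}\va$ is continuous from $L^2(\Rn)$ to
$\mathcal S'(\R^{1+n})$. Hence the estimates extend to all $\va\in L^2$.
\end{proof}

The larger range in Theorem \ref{Th:H2} carries over to
\cite[Corollary 5.3]{RS1}, where $m<n-1$ is required for non-elliptic
symbols. The deduction is the same as there.

\begin{cor}
Under {\rm (H)}, for $1<m<n$,
\[
\n{\jp{x}^{-m/2}\jp{D_x}^{(m-1)/2}e^{ita(D_x)}\va}_\Ltx\le C\n{\va}_\Lx .
\]
\end{cor}

\begin{proof}
Write $\jp{\xi}^{(m-1)/2}=(|\xi|^{(m-1)/2}+1)b(\xi)$ with $b$ bounded.
Apply Theorem \ref{Th:H1} with $s=m/2$ and Theorem \ref{Th:H2} with
$\alpha=0$ to $b(D_x)\va$.
\end{proof}

\section{Non-dispersive symbols and sharpness}
\label{SECTION:sharp}

Estimate \eqref{EQ:w1} already has the invariant form proposed in
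\cite{RS1,RS2}, with $|\nabla a(D_x)|^{1/2}$ as the smoothing operator.
Its proof allows finitely many exceptional frequencies.

\begin{thm}\label{Th:critical}
Let $Z\subset\Rn$ be finite. Let $a\in C^2(\Rn\setminus Z)$ be real-valued,
with $\nabla a\ne0$ and
$|\dv\nu(\xi)|\le A\big(1+\sum_{z\in Z}|\xi-z|^{-1}\big)$ on
$\Rn\setminus Z$. Then, for $s>1/2$ and
$\widehat\va\in C_0^\infty(\Rn\setminus Z)$,
\[
\n{\jp{x}^{-s}|\nabla a(D_x)|^{1/2}e^{ita(D_x)}\va}_\Ltx\le C\n{\va}_\Lx .
\]
\end{thm}

\begin{proof}
The proof of \eqref{EQ:w1} uses \eqref{EQ:local} only for $\gamma=0$ and
$R\ge1$. For such $R$, the symbol $a(\xi/R)$ satisfies the present
hypothesis with the same $A$ and the set $RZ$. So it suffices to treat
$R=1$, with a constant depending only on $n$, $A$ and the number of points
of $Z$. Repeat the proof of Theorem \ref{Th:local} with $V=2\nu$, removing
a ball of small radius $\delta$ around each point of $Z$. Each ball
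contributes a boundary term of size at most $C\delta^{n-1}$. The
convolutions in \eqref{EQ:parts} are bounded as before, since
$G*|\cdot-z|^{-1}$ is bounded uniformly in $z$ for $n\ge2$, and $\dv V=0$
for $n=1$.
\end{proof}

Near a non-degenerate critical point $z$ of a smooth symbol we have
$|\nabla a(\xi)|\ge c|\xi-z|$. By \eqref{EQ:div}, Theorem \ref{Th:critical}
therefore applies to every smooth $a$ which has finitely many critical
points, all non-degenerate, and satisfies $|\nabla^2a|\le C|\nabla a|$ for
large $\xi$. This recovers \cite[Theorem 8.3]{RS1} without the Morse lemma.

\medskip
{\bf Sharpness of the range.}
For no symbol satisfying (H) can the range of Theorem \ref{Th:H2} be
enlarged. To see this, put $s=m/2-\alpha$ and take
$f\in C_0^\infty(\Rn\setminus0)$ with $f\ge0$ and $f\not\equiv0$.
If $s\ge n/2$, then $|x|^{-s}u_f\notin\Ltx$, because $u_f$ is continuous and
$u_f(0,0)>0$.

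Suppose $s\le1/2$. We have $|u_f|\le\n{f}_{L^1}$, and by Plancherel's
theorem $\n{u_f(t,\cdot)}_{L^2}$ is a positive constant and
$\n{x\,u_f(t,\cdot)}_{L^2}\le C\jp{t}$. Hence, for suitable $c$ and $C$,
at least half of $\n{u_f(t,\cdot)}_{L^2}^2$ comes from the region
$c\le|x|\le C\jp{t}$. There $|x|^{-2s}\ge c'\jp{t}^{-1}$, and $\jp{t}^{-1}$
is not integrable. So again $|x|^{-s}u_f\notin\Ltx$.

\end{document}
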